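\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\textsf{Q}}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation and Remark}

\begin{document}

\title{On projective varieties contained in many hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondegenerate projective variety of codimension $c$ satisfies $\binom{c+1}{2}-k$ independent quadratic equations for some $k\ge 0$, and its degree is at most $c+k+1$ when $k\le c-1$. Castelnuovo, Fano and Park classified the cases $k\le 3$. For every $k\le c-1$, and in every dimension, we classify the varieties in the three highest degrees $c+k-1$, $c+k$ and $c+k+1$. For $k=3$ this is Park's theorem. We also settle the cases $k=4$ and $k=5$ in all degrees. Finally, we extend Park's theorem on the base locus of the quadrics from $k\le 3$ to the optimal range $k\le c-1$, with a sharp bound on the spans of the other large components.
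\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field $\Bbbk$ is algebraically closed of characteristic zero. Given a closed subscheme $Z$ of a projective space, put $a_2(Z)=h^0(\cI_Z(2))$. We write $h_Z(2)$ for the number of conditions that $Z$ imposes on quadrics, and $\depth(Z)$ for the depth of its homogeneous coordinate ring. We abbreviate ``arithmetically Cohen--Macaulay'' to ACM.

In the whole paper, $X\subset\P^{n+c}$ is a nondegenerate irreducible variety of dimension $n\ge1$, codimension $c\ge1$ and degree $d$. Its general linear section of dimension $i$ is $X_i$, the arithmetic genus of $X_1$ is $g$, and $\Q(X)$ is the scheme cut out by $I(X)_2$.

By Castelnuovo's lemma, $a_2(X)=\binom{c+1}{2}-k$ with $k\ge0$. The values $k=0$ and $k=1$ characterize varieties of minimal degree and del Pezzo varieties (Castelnuovo and Fano, see \cite{L}). Park \cite{Pa1} treated $k=2$ and observed that
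\begin{equation}\label{eq:basic}
k\ \ge\ \min\{d-c-1,\ c\}.
\end{equation}
Thus $d\le c+k+1\le 2c$ whenever $k\le c-1$. This is the natural range of the problem, since divisors of arbitrarily large degree on a variety of minimal degree have $k=c$. Our starting point is the following result.

\begin{theorem}[Theorems 1.3 and 1.5 in \cite{Pa2}]\label{thm:Park}
$(1)$ For $c\ge4$, the varieties with $a_2(X)=\binom{c+1}{2}-3$ are the following:
\begin{enumerate}
\item[$(i)$] those with $d=c+4$ and $\depth(X)=n+1$;
\item[$(ii)$] those with $d=c+3$, $g=1$ and $\depth(X)=n$;
\item[$(iii)$] those of maximal sectional regularity with $d=c+3$;
\item[$(iv)$] those with $d=c+2$ and $\depth(X)=n-1$.
\end{enumerate}
$(2)$ If $k\le\min\{3,c-1\}$, then every irreducible component of $\Q(X)$ of dimension $\ge n$, other than $X$, is degenerate.
\end{theorem}

The cases $k\le2$ have been extended to higher linear syzygies in \cite{HK} and \cite{HKP}. For arbitrary $k$, the degree $d=c+2$ is handled in \cite{HSV} and the degree $d=c+k+1$ in \cite{Pa1}. Surfaces of degree $c+3$ are studied in \cite{BS}, and varieties of maximal sectional regularity in \cite{BLPS}. For curves, $k\le c-1$ is the hypothesis of the function field version of Freiman's theorem; see \cite{CZ} and \cite{TW}. As far as we know, no value $k\ge4$ has been classified in arbitrary dimension.

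The list in Theorem \ref{thm:Park}.(1) occupies the three highest degrees allowed by \eqref{eq:basic}. This suggests three problems.
\begin{enumerate}
\item[(1)] Classify the varieties with $d\ge c+k-1$, for every $k\le c-1$.
\item[(2)] Settle the next values of $k$ in all degrees.
\item[(3)] Find the exact range of $k$ in which Theorem \ref{thm:Park}.(2) holds.
\end{enumerate}

Our first main result solves Problem (1). For an $n$-plane $\F\subset\P^{n+c}$, let $\mu(X,\F)$ be the degree of the largest hypersurface of $\F$ contained in the scheme $X\cap\F$. Let $\mu(X)$ be the maximum of $\mu(X,\F)$ over all $\F$. For a curve, $\mu(X)$ is the largest length of its intersection with a line.

\begin{theorem}\label{thm:main}
Let $0\le k\le c-1$ and $d\ge c+k-1$. Then $a_2(X)=\binom{c+1}{2}-k$ if and only if one of the following holds:
\begin{enumerate}
\item[$(i)$] $d=c+k+1$ and $\depth(X)=n+1$;
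\item[$(ii)$] $d=c+k$, $g=k-2$ and $\depth(X)=n$;
\item[$(iii)$] $d=c+k$, $g\le k-3$ and $\mu(X)=k+1-g$;
\item[$(iv)$] $d=c+k-1$, $g=k-3$ and $\depth(X)=n-1$;
\item[$(v)$] $d=c+k-1$, $g\le k-4$, $\mu(X)\le k-1-g$, and at least one of the following holds:
\begin{enumerate}
\item[$(a)$] $g=k-4$ and $\depth(X)=n$;
\item[$(b)$] some $n$-plane $\F$ has $\mu(X,\F)=k-1-g$ and $\depth(X\cup\F)=n$;
\item[$(c)$] $X$ lies on an ACM subscheme of $\P^{n+c}$ of dimension $n$ and degree $d+2$.
\end{enumerate}
\end{enumerate}
Moreover, in all cases except possibly $(iv)$, the quadrics containing $X$ generate the saturated ideal of a scheme of pure dimension $n$, of depth $\ge n$ and of degree $\le c+k+1$.
\end{theorem}

We prove this in \S5. Cases $(i)$--$(iv)$ specialize to the four cases of Theorem \ref{thm:Park}.(1), while $(v)$ first appears at $k=4$.

When the sectional genus is close to its maximum $d-c-1$, no lower bound on the degree is needed.

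\begin{theorem}\label{thm:genus}
Suppose that $d\le 2c$, and write $a_2(X)=\binom{c+1}{2}-k$.
\begin{enumerate}
\item[$(1)$] If $g\ge d-c-2$, then $k=(d-c-1)+(n+1-\depth(X))$.
\item[$(2)$] Let $g=d-c-3$. Let $r$ be the least $i\ge1$ such that $X_i$ is not $2$-normal, or $r=n$ if there is no such $i$. Then
\[
k=d-c-1+\sum_{i=1}^{r}h^1(\cI_{X_i}(1))-h^1(\cI_{X_r}(2)).
\]
\end{enumerate}
\end{theorem}

The proof is in \S2. For $d=c+2$, part (1) is the formula of \cite{HSV}. Together, the two theorems cover all varieties with $k\le\min\{5,c-1\}$, which answers Problem (2). Here is the case $k=4$. The case $k=5$ is Corollary \ref{cor:five}.

\begin{corollary}\label{cor:four}
If $c\ge5$, then $a_2(X)=\binom{c+1}{2}-4$ if and only if one of the following holds:
\begin{enumerate}
\item[$(i)$] $d=c+5$ and $\depth(X)=n+1$;
\item[$(ii)$] $d=c+4$, $g=2$ and $\depth(X)=n$;
\item[$(iii)$] $d=c+4$, $g\le1$ and $\mu(X)=5-g$;
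\item[$(iv)$] $d=c+3$, $g=1$ and $\depth(X)=n-1$;
\item[$(v)$] $d=c+3$, $g=0$, $\mu(X)\le3$, and either $\depth(X)=n$, or $\depth(X\cup\F)=n$ for an $n$-plane $\F$ with $\mu(X,\F)=3$, or $X$ lies on an ACM scheme of dimension $n$ and degree $c+5$;
\item[$(vi)$] $d=c+2$ and $\depth(X)=n-2$.
\end{enumerate}
\end{corollary}

Our last main result solves Problem (3).

\begin{theorem}\label{thm:base}
Suppose that $a_2(X)=\binom{c+1}{2}-k$ with $k\le c-1$. Then $X$ is an irreducible component of $\Q(X)$, and every other irreducible component $Y$ of dimension $\ge n$ satisfies
\[
\dim\langle Y\rangle\ \le\ n+c+k-d .
\]
In particular, all these other components are degenerate.
\end{theorem}

This is proved in \S3. The statement fails for $k=c$, because of the divisors mentioned above, and the bound on $\dim\langle Y\rangle$ is attained (Example \ref{ex:points}).

We do not obtain a classification when both $d\le c+k-2$ and $g\le d-c-4$, a situation which requires $k\ge6$. We do show that two natural continuations of the results above are false. First, the description of $\Q(X)$ on which Theorem \ref{thm:main} rests fails in the very next degree $d=c+k-2$ (Example \ref{ex:points}). Second, the formula of Theorem \ref{thm:genus}.(1) holds for all varieties in the lists for $k\le3$, and one might expect it to persist as a lower bound for $k$. It does not: for $d=c+k-2$, the difference $n+1-\depth(X)$ is unbounded (Example \ref{ex:depth}).

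In \S2 we compare the quadrics of $X$ with those of its linear sections. The scheme $\Q(X)$ is studied in \S3 and \S4. The classification is carried out in \S5, and \S6 contains the examples.

\section{Some projective varieties of large sectional genus}

\noindent In this section we set up the hyperplane section argument and prove Theorem \ref{thm:genus}. A scheme is called \emph{pure} if all its associated subvarieties have the same dimension.

We use the following theorem of Green and Lazarsfeld \cite[Theorem 1]{GL}. For $1\le p\le r$, a set of $2r+1-p$ points in linearly general position in $\P^r$ satisfies property $N_p$. That is, the set is $2$-normal, and its coordinate ring $A$ has $\Tor_a(A,\Bbbk)_{a+b}=0$ for $a\le p$ and $b\ge2$. In particular, if $d\le2c$, then $X_0$ is $2$-normal and its ideal is generated by quadrics.

\begin{notation}\label{nr}
Let $Z\subset\P^{n+c}$ be a pure $n$-dimensional scheme containing $X$, and let $Z_i\subset\P^{c+i}$ be its sections by a general flag of linear spaces. Put
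\[
\varepsilon(Z)=\binom{c+1}{2}-a_2(Z),\qquad \delta(Z)=h^1(\cI_{Z_1}(1)),\qquad M^i=\bigoplus_jH^1(\cI_{Z_i}(j)).
\]
For $i\ge1$ the module $M^i$ has finite length. If $x$ is the linear form cutting out $Z_{i-1}$ on $Z_i$, we have the exact sequence
\begin{equation}\label{eq:les}
I(Z_i)_j\longrightarrow I(Z_{i-1})_j\longrightarrow M^i_{j-1}\xrightarrow{\ x\ }M^i_j\longrightarrow M^{i-1}_j .
\end{equation}
Let $\tau_i$ be the dimension of the kernel of $x:M^i_1\to M^i_2$. As $Z_i$ is nondegenerate, $\tau_i=a_2(Z_{i-1})-a_2(Z_i)$. Hence
\begin{equation}\label{eq:sum}
\varepsilon(Z)=h_{Z_0}(2)-c-1+\tau_1+\cdots+\tau_n .
\end{equation}
\end{notation}

\begin{lemma}\label{lem:sections}
Let $Z$ be as in Notation and Remark \ref{nr}.
\begin{enumerate}
\item[$(1)$] For $1\le i\le n$, we have $M^i\ne0$ if and only if $i\le n+1-\depth(Z)$.
\item[$(2)$] If $\depth(Z)\ge n$, then $\varepsilon(X)\le\varepsilon(Z)\le\deg Z-c-1+\delta(Z)$.
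\item[$(3)$] Suppose that $Z_0$ is $2$-normal. Then $H^1(\cO_{Z_1}(1))=0$, and $\delta(Z)$ is the length of the cokernel of $I(Z_1)\to I(Z_0)$. Moreover $\delta(Z)=0$ if and only if $Z$ is ACM.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ For $i\ge2$, the inclusion $M^i/xM^i\subset M^{i-1}$ shows that $M^{i-1}=0$ implies $M^i=0$. If $M^i\neq0$, then $\depth(Z_i)=1$. If $M^i=0$, then $I(Z_i)$ maps onto $I(Z_{i-1})$, so $\depth(Z_i)=\depth(Z_{i-1})+1$. The claim follows.

$(2)$ In \eqref{eq:sum} we have $\tau_1\le\delta(Z)$, and $\tau_i=0$ for $i\ge2$ by (1).

$(3)$ We have $M^0_j=0$ for $j\ge2$. So $H^2(\cI_{Z_1}(j-1))$ injects into $H^2(\cI_{Z_1}(j))$ for $j\ge 2$, which gives the vanishing. Also $x:M^1_{j-1}\to M^1_j$ is surjective for $j\ge2$ and injective for $j\le1$. Hence the dimensions of its kernels add up to $\dim M^1_1$, and $M^1_1=0$ forces $M^1=0$. Now apply \eqref{eq:les} and (1).
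\end{proof}

From now on $M^i$, $\tau_i$ and $\delta$ refer to $Z=X$. When $d\le2c$ we put
\[
t=t(X)=\varepsilon(X)-(d-c-1).
\]
Then \eqref{eq:sum}, Lemma \ref{lem:sections}.(3) and Riemann--Roch give
\begin{equation}\label{eq:t}
t=\tau_1+\cdots+\tau_n,\qquad \delta=d-c-1-g,\qquad \tau_1=0\iff\delta=0 .
\end{equation}
The last equivalence uses that $I(X_0)$ is generated by quadrics. Note also that $\varepsilon(X)\le c-1$ means $d+t\le2c$.

\begin{lemma}\label{lem:socle}
Let $1\le i<n$. Then $M^{i+1}_1$ injects into $M^i_1$, and $\tau_{i+1}\le\tau_i$. If no nonzero element of $M^i_1$ is killed by all linear forms, then $\tau_{i+1}=0$.
\end{lemma}

\begin{proof}
The injectivity holds because $M^{i+1}_0=0$. Take general linear forms $x$ and $y$. Restriction to $y=0$ embeds the kernel of $x$ on $M^{i+1}_1$ into the kernel of $x$ on $M^i_1$. So $\tau_{i+1}\le\tau_i$.

Among the multiplication maps $M^{i+1}_1\to M^{i+1}_2$ by linear forms, that of $x$ has maximal rank. Hence every linear form maps $\ker x$ into $xM^{i+1}_1$. After restriction to $x=0$, the space $\ker x$ is therefore killed by all linear forms.
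\end{proof}

The next lemma is an instance of the mapping cone method of Ahn and Kwak \cite{AK}.

\begin{lemma}\label{lem:linear}
Suppose that $d\le2c$, and that $\dim M^i_1=\delta$ for some $i\ge1$. Then $M^i$ is generated in degree $1$, and its relations are generated by linear ones.
\end{lemma}

\begin{proof}
Embed $X_i$ by the complete system $|\cO_{X_i}(1)|$. The image $X'$ has codimension $c+\delta$, degree $d$ and sectional genus $g$. Thus $\delta(X')=0$, so $X'$ is ACM, with coordinate ring $E=\bigoplus_jH^0(\cO_{X_i}(j))$. By the theorem of Green and Lazarsfeld,
\[
\Tor_a(E,\Bbbk)_{a+b}=0\qquad\text{for } a\le p \text{ and } b\ge2
\]
holds over $\operatorname{Sym}E_1$, with $p=2\delta+1$.

Remove the $\delta$ new variables one at a time. If $T\subset T[f]$ is one such step, there is an exact sequence
\[
\Tor^{T[f]}_{a+1}(E,\Bbbk)_{a+b+1}\longrightarrow\Tor^T_a(E,\Bbbk)_{a+b}\xrightarrow{\ f\ }\Tor^T_a(E,\Bbbk)_{a+b+1}.
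\]
As $E$ is finite over $T$, the space $\Tor^T_a(E,\Bbbk)$ is finite-dimensional. So the vanishing for $p$ over $T[f]$ implies the vanishing for $p-1$ over $T$. Hence, over the coordinate ring of $\P^{c+i}$, the module $E$ has generators in degrees $\le1$ and relations in degrees $\le2$. Finally, $M^i$ is the quotient of $E$ by the submodule generated by $1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:genus}.}
$(1)$ Here $\delta\le1$. If $\delta=0$, then $X$ is ACM and $t=0$. Let $\delta=1$. We claim that every nonzero $M^i$ with $i\ge1$ is $\Bbbk(-1)$. Indeed $\dim M^i_1=1$. This is clear for $i=1$, and for $i\ge2$ it follows by induction from $0\neq M^i/xM^i\subset M^{i-1}$. By Lemma \ref{lem:linear}, $M^i$ is cyclic with linear relations. Having finite length, it is $\Bbbk(-1)$. So $t$ counts the indices $i\ge1$ with $M^i\ne0$, and Lemma \ref{lem:sections}.(1) gives the formula.

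$(2)$ Here $\delta=2$. For $1\le i\le r$ we have $M^{i-1}_2=0$, so $\tau_i=\dim M^i_1-\dim M^i_2$. By Lemma \ref{lem:socle}, it remains to show that $\tau_{r+1}=0$ when $r<n$, and we may assume $\tau_r>0$. Then $\dim M^r_1=2$ and $\dim M^r_2=1$. Suppose that $0\ne f\in M^r_1$ is killed by all linear forms. By Lemma \ref{lem:linear}, $M^r/\Bbbk f$ is cyclic with linear relations. It is nonzero in degree $2$, so it has infinite length, which is absurd. Thus $\tau_{r+1}=0$ by Lemma \ref{lem:socle}. \qed

\section{The structure of $\Q(X)$ - Part I}

\noindent Here we prove Theorem \ref{thm:base}. The key proposition allows nonreduced schemes, as they are needed in \S4.

\begin{lemma}\label{lem:separate}
Let $\Gamma\subset\P^c$ be a set of $d\ge c+1$ points in linearly general position. Let $\Lambda$ be a linear space disjoint from $\Gamma$, with $d+\dim\Lambda\le2c$. Then $\Gamma$ imposes independent conditions on the quadrics containing $\Lambda$.
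\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma'\sqcup\Gamma''$, where $\Gamma'$ consists of $c-\dim\Lambda$ points that span $\P^c$ together with $\Lambda$. Then $|\Gamma''|\le c$. To each $p\in\Gamma$ we attach the union of two hyperplanes, both missing $p$. If $p\in\Gamma'$, they pass through $\Lambda\cup(\Gamma'\setminus\{p\})$ and $\Gamma''$, respectively. If $p\in\Gamma''$, they pass through $\Lambda$ and $\Gamma''\setminus\{p\}$. The values of these $d$ quadrics on $\Gamma$ form a triangular matrix with nonzero diagonal.
\end{proof}

\begin{proposition}\label{prop:residual}
Suppose that $\varepsilon(X)\le c-1$. Let $Y\subset\Q(X)$ be a pure $n$-dimensional subscheme not containing $X$. Then
\[
h_{Y_0}(2)\le t\qquad\text{and}\qquad h_{X_0\cup Y_0}(2)=d+h_{Y_0}(2).
\]
\end{proposition}

\begin{proof}
Put $C=X_1$ and $D=Y_1$. For a general hyperplane $H\subset\P^{c+1}$, put $\Gamma=C\cap H$ and $W=D\cap H$. The quadrics containing $X$ restrict injectively to $H$ and vanish on $\Gamma\cup W$. So
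\begin{equation}\label{eq:count}
h_{\Gamma\cup W}(2)\le\binom{c+2}{2}-a_2(X)=d+t .
\end{equation}

Fix a chain of pure curves $\emptyset=D^0\subset D^1\subset\cdots\subset D^s=D$ in which each step raises the multiplicity along one component by one. Call a subscheme $W'\subset W$ \emph{standard} if at each point it agrees with some $D^l\cap H$, where $l$ may depend on the point. There are finitely many standard subschemes, and one can pass from $\emptyset$ to $W$ through them, raising the length by one at each step.

\smallskip
\noindent\emph{Claim. If $W'$ is standard and $\langle W'\rangle\ne H$, then $\langle W'\rangle\cap\Gamma=\emptyset$.}
\smallskip

It suffices to check this for the generic hyperplane, defined over the function field of the dual projective space. Let $G$ be the Galois group of the extension generated by the points of $\Gamma$ and $W_{\rm red}$. Let $G_0$ be the normal subgroup that fixes every point of $W_{\rm red}$. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, $G$ acts on $\Gamma$ as the full symmetric group.

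By biduality, a general tangent hyperplane of $C$ has a single, simple tangency with $C$ and is transverse to $D_{\rm red}$. So an inertia group along the dual hypersurface of $C$ lies in $G_0$ and acts on $\Gamma$ by a transposition. Being normal, $G_0$ then acts on $\Gamma$ as the full symmetric group. It also preserves $\langle W'\rangle$. Hence if $\langle W'\rangle$ contains one point of $\Gamma$, it contains all of them and equals $H$. This proves the Claim.

Let $W'$ be standard with $h_{W'}(2)\le t+1$. Hilbert functions of subschemes are nondecreasing, so $\dim\langle W'\rangle\le t\le c-1$. Since $d+t\le2c$, the Claim and Lemma \ref{lem:separate} give
\[
h_{\Gamma\cup W'}(2)=d+h_{W'}(2).
\]
By \eqref{eq:count}, no standard $W'$ has $h_{W'}(2)=t+1$. Going up from $\emptyset$ to $W$, we conclude that $h_W(2)\le t$, and the displayed equality then applies to $W$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:base}.}
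Let $Y\ne X$ be an irreducible subvariety of $\Q(X)$ of dimension $n$. Its section $Y_0$ spans $\langle Y\rangle\cap\P^c$. Thus Proposition \ref{prop:residual} gives
\[
\dim\langle Y\rangle\le n+t-1=n+c+k-d .
\]
An irreducible subvariety of dimension $>n$ contains such a $Y$ with the same span, namely its intersection with general hypersurfaces of large degree. So it obeys the same bound. As $d>k$, it is degenerate and cannot contain $X$. \qed

\smallskip
A finite scheme of length $\ge3$ imposes at least three conditions on quadrics. Taking $Y$ of degree $\ge3$ in Proposition \ref{prop:residual}, we therefore get
\begin{equation}\label{eq:dimQ}
\varepsilon(X)\le c-1\ \text{ and }\ t\le2\quad\Longrightarrow\quad\dim\Q(X)=n .
\end{equation}

\section{The structure of $\Q(X)$ - Part II}

\noindent We now determine the ideal generated by the quadrics when $t\le2$, beginning with curves. The wedge product argument below is modelled on the proof of Green's vanishing theorem \cite{G}.

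\begin{proposition}\label{prop:curve}
Let $C\subset\P^{c+1}$ be a nondegenerate integral curve of degree $d$, with $\varepsilon(C)\le c-1$ and $t=t(C)\le2$. Then $I(C)_2$ generates the saturated ideal of a pure curve $\widehat C=C\cup D$, where $D$ is empty or is a pure curve not containing $C$. A general hyperplane section of $\widehat C$ is $2$-normal, and
\[
\deg D+\delta(\widehat C)=t .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:dimQ}, $\dim\Q(C)=1$. Let $D$ be the union of the one-dimensional primary components of $\Q(C)$ that are not supported on $C$, and put $\widehat C=C\cup D$. Let $H$ be a general hyperplane, with coordinate ring $P$, and put $\Gamma=C\cap H$ and $W=D\cap H$. By Proposition \ref{prop:residual}, the length $w$ of $W$ is at most $t$, and $\Gamma\cup W$ is $2$-normal.

Let $\fa\subset P$ be the ideal generated by the restriction of $I(C)_2$. Away from $\Gamma$ it defines the scheme $W$, and $\fa_2$ has codimension $t$ in $I(\Gamma)_2$. We show by induction on $m$ that
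\begin{equation}\label{eq:sat}
\fa_m=I(\Gamma\cup W)_m\qquad\text{for all } m\ge3 .
\end{equation}
By generic freeness, the Hilbert functions of both ideals are constant for $H$ in a dense open set. So we may shrink the set of allowed $H$ at each step.

Choose vectors $\gamma_1,\dots,\gamma_d$ representing the points of $\Gamma$, and let $\gamma_i^{(j)}\in P_j^*$ be evaluation at $\gamma_i$. For $j\ge2$ these form a basis of $I(\Gamma)_j^\perp$. Let $\psi$ be a general element of $\fa_m^\perp\subset P_m^*$. It suffices to show that $\psi$ vanishes on $I(\Gamma\cup W)_m$. For $u\in P_1$ define $u\psi\in\fa_{m-1}^\perp$ by $(u\psi)(f)=\psi(uf)$, and put
\[
U=\{u\in P_1 : u\psi\in I(\Gamma)_{m-1}^\perp\}.
\]
The codimension of $\fa_{m-1}$ in $I(\Gamma)_{m-1}$ is $t$ if $m=3$, and is $w$ if $m\ge4$ by induction. So $U$ has codimension at most $t$ in $P_1$. Let $\Lambda\subset H$ be the linear space defined by $U$. It has dimension at most $t-1$.

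\smallskip
\noindent\emph{Step 1: $\Lambda\cap\Gamma=\emptyset$.}
The triples $(H,\psi,\gamma)$ with $\gamma\in C\cap H$ form a vector bundle over an open subset of the irreducible incidence variety $\{(H,\gamma)\}$. So they form an irreducible variety, finite over the variety of pairs $(H,\psi)$. If $\Lambda$ met $\Gamma$ for a general pair, the condition $\gamma\in\Lambda$ would hold on a dense open set of triples. Then $\Gamma\subset\Lambda$ for a general pair. This is impossible, because $\Gamma$ spans $H$ and $t\le c-1$.

\smallskip
\noindent\emph{Step 2: there are scalars $c_i$ such that $\psi_0=\psi-\sum c_i\gamma_i^{(m)}$ satisfies $U\psi_0=0$.}
For $u\in U$ write $u\psi=\sum b_i(u)\gamma_i^{(m-1)}$, with $b_i\in U^*$. Let $\bar\gamma_i\in U^*$ be the restriction of $\gamma_i^{(1)}$. It is nonzero by Step 1. The identity $u'(u\psi)=u(u'\psi)$ says that
\begin{equation}\label{eq:wedge}
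\sum_{i=1}^d(b_i\wedge\bar\gamma_i)\otimes\gamma_i^{(m-2)}=0\quad\text{in }\ \textstyle\bigwedge^2U^*\otimes P_{m-2}^* .
\end{equation}
We claim that $b_i\wedge\bar\gamma_i=0$ for all $i$. For $m\ge4$ this is clear, since the $\gamma_i^{(m-2)}$ are independent.

Let $m=3$ and $e=d-c-1$. For a set $\Sigma$ of $e$ indices, wedge \eqref{eq:wedge} with $\bar\gamma_\Sigma=\bigwedge_{l\in\Sigma}\bar\gamma_l$. The terms with $i\in\Sigma$ disappear, and the remaining $c+1$ vectors $\gamma_i$ are independent. Hence $b_i\wedge\bar\gamma_i\wedge\bar\gamma_\Sigma=0$ for all $i$ and all $\Sigma$. The $\bar\gamma_\Sigma$ span $\bigwedge^eU^*$. Since $e+t=\varepsilon(C)\le c-1$, we have
\[
\dim U\ge c+1-t\ge e+2 .
\]
Therefore $b_i\wedge\bar\gamma_i=0$, as claimed. Thus $b_i=c_i\bar\gamma_i$ for scalars $c_i$, which proves Step 2.

\smallskip
\noindent\emph{Step 3: proof of \eqref{eq:sat}.}
The functional $\psi_0$ vanishes on $(\fa+UP)_m$. The ring $P/UP$ is a polynomial ring in at most two variables. In such a ring, an ideal generated by quadrics agrees with its saturation in all degrees $\ge3$. By Step 1, the scheme defined by $\fa+UP$ is $W\cap\Lambda$. So $(\fa+UP)_m$ contains $I(W)_m$, and $\psi_0$ vanishes on $I(W)_m$. Hence $\psi$ vanishes on $I(\Gamma\cup W)_m$, as required.

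\smallskip
The image of $I(\widehat C)$ in $P$ lies between $\fa$ and $I(\Gamma\cup W)$. It agrees with $\fa$ in degrees $\le2$, since $C\subset\widehat C\subset\Q(C)$. By \eqref{eq:sat}, it equals $\fa$. The equation of $H$ is a nonzerodivisor modulo $I(\widehat C)$, so Nakayama's lemma shows that $I(\widehat C)$ is generated by $I(C)_2$. Finally, $I(\Gamma\cup W)/\fa$ lives in degree $2$, where it has dimension $t-w$. Lemma \ref{lem:sections}.(3) gives $\delta(\widehat C)=t-w$.
\end{proof}

\begin{corollary}\label{cor:hull}
Suppose that $\varepsilon(X)\le c-1$ and $t=\tau_1\le2$. Then $I(X)_2$ generates a saturated ideal, $\Q(X)$ is pure of dimension $n$ and has depth $\ge n$, and
\[
\deg\Q(X)-d+\delta(\Q(X))=t .
\]
Moreover $\Q(X)$ is ACM if and only if $\delta(\Q(X))=0$.
\end{corollary}

\begin{proof}
Let $C=X_1$, and let $B$ be the quotient of the polynomial ring by the ideal generated by $I(X)_2$. Since $t=\tau_1$, the space $I(X)_2$ maps onto $I(C)_2$. By Proposition \ref{prop:curve}, the quotient of $B$ by $n-1$ general linear forms is the coordinate ring of $\widehat C$, which has positive depth.

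For a standard graded algebra $A$ and a general linear form $x$, the module $H^0_{\mathfrak m}(A)/xH^0_{\mathfrak m}(A)$ embeds in $H^0_{\mathfrak m}(A/xA)$. Applying this repeatedly, we see that the $n-1$ forms are a regular sequence on $B$. So $\depth B\ge n$, and every associated subvariety of $\Q(X)$ has dimension $\ge n-1$. Each of them cuts out associated subvarieties of the pure curve $\widehat C$, so all have dimension $n$. The remaining assertions follow from Proposition \ref{prop:curve} and Lemma \ref{lem:sections}.(3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\noindent We first record the effect of adding an $n$-plane to $X$. For varieties of maximal sectional regularity, this union is studied in \cite{BLPS} and \cite{Pa2}.

\begin{lemma}\label{lem:plane}
Suppose that $d\le2c$, and let $\F$ be an $n$-plane. Then
\[
\delta(X\cup\F)=\delta+2-\mu(X,\F),
\]
and in particular $\mu(X)\le\delta+2$. If $\mu(X)=\delta+2$ and $\delta>0$, then $t=1$.
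\end{lemma}

\begin{proof}
Let $C\cup\ell$ be the general curve section of $X\cup\F$. Its general hyperplane section is $2$-normal by Lemma \ref{lem:separate}, so $H^1(\cO_{C\cup\ell}(1))=0$. The formula follows from the exact sequence
\[
0\to\cO_{C\cup\ell}(1)\to\cO_C(1)\oplus\cO_\ell(1)\to\cO_{C\cap\ell}(1)\to0,
\]
because $C\cap\ell$ has length $\mu(X,\F)$. If $\mu(X,\F)=\delta+2$, then $X\cup\F$ is ACM, and so $t\le1$ by Lemma \ref{lem:sections}. If $\delta>0$, then $t\ge1$ by \eqref{eq:t}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Each side of the equivalence implies $d\le c+k+1\le2c$. So \eqref{eq:t} applies, and the equality $\varepsilon(X)=k$ means that
\[
t=c+k+1-d\in\{0,1,2\}.
\]
Cases $(i)$, $(ii)$ and $(iv)$ have $\delta\le1$, while $(iii)$ and $(v)$ have $\delta\ge2$. For $\delta\le1$ the equivalence follows from Theorem \ref{thm:genus}.(1), since $X$ is ACM exactly when $\delta=0$.

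Assume now that $\delta\ge2$, so that $\tau_1\ge1$. In terms of $\delta$, the condition on $\mu(X)$ reads $\mu(X)=\delta+2$ in $(iii)$, and $\mu(X)\le\delta+1$ in $(v)$.

\smallskip
\noindent$(\Rightarrow)$ Suppose first that $\tau_1=1$. Apply Proposition \ref{prop:curve} to $C=X_1$. Since $\delta\ge2$, the curve $D$ is not empty. So it is a line $\ell$ with $\delta(C\cup\ell)=0$. By Lemma \ref{lem:plane}, $C\cap\ell$ has length $\delta+2\ge4$, and hence $\ell\subset\Q(X)$. By \eqref{eq:dimQ} and Bertini's theorem, $\ell$ is the general curve section of an $n$-dimensional irreducible component $\F$ of $\Q(X)$. Thus $\F$ is an $n$-plane with $\mu(X,\F)=\delta+2$. Then $t=1$ by Lemma \ref{lem:plane}, and $(iii)$ holds.

Otherwise $t=\tau_1=2$. Then $d=c+k-1$, and $\mu(X)\le\delta+1$ by Lemma \ref{lem:plane}. Corollary \ref{cor:hull} leaves three possibilities.
\begin{enumerate}
\item[$\bullet$] $\deg\Q(X)=d$. Then $\Q(X)=X$ and $\delta=2$, and the depth is $n$. This is $(a)$.
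\item[$\bullet$] $\deg\Q(X)=d+1$. Then $\Q(X)=X\cup\F$ for an $n$-plane $\F$, with $\delta(X\cup\F)=1$ and depth $n$. By Lemma \ref{lem:plane}, $\mu(X,\F)=\delta+1$. This is $(b)$.
\item[$\bullet$] $\deg\Q(X)=d+2$. Then $\Q(X)$ is ACM. This is $(c)$.
\end{enumerate}

\smallskip
\noindent$(\Leftarrow)$ In case $(iii)$ we have $t=1$ by Lemma \ref{lem:plane}. In case $(v)$, each of $(a)$, $(b)$ and $(c)$ provides a pure $n$-dimensional scheme $Z\supset X$ with $\depth(Z)\ge n$ and $\deg Z-d+\delta(Z)=2$. By Lemma \ref{lem:sections}.(2) we get $t\le2$, that is, $\varepsilon(X)\le k\le c-1$. If $t=1$, the implication already proved gives $\mu(X)=\delta+2$, contrary to $(v)$. So $t=2$.

\smallskip
In every case other than $(iv)$ we have $t=\tau_1$. The last assertion of the theorem therefore follows from Corollary \ref{cor:hull}. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:four}.}
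For $d\ge c+3$ apply Theorem \ref{thm:main}. For $d\le c+2$ apply Theorem \ref{thm:genus}.(1). \qed

\begin{corollary}\label{cor:five}
If $c\ge6$, then $a_2(X)=\binom{c+1}{2}-5$ if and only if $X$ is listed in Theorem \ref{thm:main} for $k=5$, or one of the following holds:
\begin{enumerate}
\item[$(i)$] $d=c+2$ and $\depth(X)=n-3$;
\item[$(ii)$] $d=c+3$, $g=1$ and $\depth(X)=n-2$;
\item[$(iii)$] $d=c+3$, $g=0$, $n\ge2$, the curve $X_1$ has no $4$-secant line, and either
\begin{enumerate}
\item[$(a)$] $h^1(\cI_{X_2}(1))=2$ and $h^1(\cI_{X_2}(2))=1$; or
\item[$(b)$] $h^1(\cI_{X_2}(1))=1$ and $h^1(\cI_{X_2}(2))=0$, and in addition either $\depth(X)=n-1$, or $n\ge3$ and $X_3$ is not $2$-normal.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:genus}.(1), only the case $d=c+3$, $g=0$ remains. There $\delta=2$, and we must decide when $t=3$. By Proposition \ref{prop:curve} and Lemma \ref{lem:plane}, $X_1$ has a $4$-secant line if and only if $\tau_1=1$. In that case $t=1$ by Theorem \ref{thm:genus}.(2).

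So $t=3$ exactly when $\tau_1=2$, $\tau_2=1$ and $\tau_3=0$, the last condition being void for $n=2$. When $\tau_1=2$ we have $M^1=\Bbbk(-1)^2$. Then $\tau_2=1$ means that $(\dim M^2_1,\dim M^2_2)$ is $(2,1)$ or $(1,0)$. In the first case $t=3$ by Theorem \ref{thm:genus}.(2). In the second case $M^2=\Bbbk(-1)$, so $M^3$ is a quotient of $\Bbbk[x](-1)$. Hence $\tau_3=0$ if and only if $M^3=0$ or $M^3_2\ne0$. By Lemma \ref{lem:sections}.(1), this is $(b)$.
\end{proof}

\section{Examples}

\noindent The examples below show where the results stop. The first one shows that case $(v)$ of Theorem \ref{thm:main} cannot be reduced to its subcase $(a)$.

\begin{example}
Let $m\ge3$. Project the scroll $S(5,m)$ isomorphically by the linear system
\[
\langle1,s,s^4,s^5\rangle\oplus H^0(\cO_{\P^1}(m)).
\]
The image is a surface $X$ of depth $1$, with $c=m+2$, $d=c+3$ and $g=0$. Counting monomials gives $h_X(2)=9+(m+6)+(2m+1)=3c+10$. So $k=4$, although $\depth(X)<n$.
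\end{example}

\begin{example}\label{ex:points}
Let $\Delta\subset\P^r$ be a nondegenerate set of $z$ points, and identify it with a subset of $\P^1$. For $d\gg z$, let $V\subset H^0(\cO_{\P^1}(d))$ be the preimage of the subspace of $H^0(\cO_\Delta)$ given by the linear forms of $\P^r$. Then $V$ embeds $\P^1$ as a curve $C$ with
\[
c=d-z+r,\qquad \delta=z-r-1,\qquad C\cap\P^r=\Delta .
\]
Since $h^1(\cI_C(2))\ge z-h_\Delta(2)$, we have $t=\delta-h^1(\cI_C(2))\le h_\Delta(2)-r-1$. In particular $\varepsilon(C)\le c-1$.

$(1)$ Take $z\ge2r+1$ points on a rational normal curve $Y\subset\P^r$. Then $t\le r$ and $Y\subset\Q(C)$. Theorem \ref{thm:base} forces $t=r$, and its bound is attained by a component containing $Y$. Cones over $C$ attain the bound in every dimension.

$(2)$ Take $z\ge16$ general points in a plane $\Pi$. Then $\Pi\subset\Q(C)$, so $t=3$ by \eqref{eq:dimQ}. That is, $d=c+k-2$. Thus Proposition \ref{prop:curve} fails for $t=3$. In fact there is no pure curve $Z\supset C$ at all with $\deg Z-d+\delta(Z)\le3$.

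Indeed, such a curve would lie in $\Q(C)$ by Lemma \ref{lem:sections}.(2), and it would have the form $C\cup D$ with $\deg D\le3$. Proposition \ref{prop:residual}, applied to the union of $D$ and a cubic curve in $\Pi$, shows that $D\subset\Pi$. So $C\cap D$ has length at most $9$. Hence $\delta(Z)\ge\delta-9\ge4$, a contradiction.
\end{example}

\begin{example}\label{ex:depth}
Let $b\ge2$ and $m\ge3b-1$. Let $Y\subset\P^{3b+2}$ be the variety of triples $(f_1,f_2,f_3)$ of binary forms of degree $b$ that have a common root. If $V$ is the space of linear forms on $\P^{3b+2}$, evaluation at points of $\P^1$ gives an exact sequence
\[
0\to\cO(-b)^3\to V\otimes\cO\to\cO(1)^{3b}\to0 .
\]
It exhibits $Y$ as a finite birational image of the scroll $S(1,\dots,1)$ of dimension $3b$. No quadric contains $Y$. Indeed, a highest weight vector for $\mathrm{GL}_3$ in $I(Y)_2$ would involve only $f_1$ and $f_2$, so it would be divisible by their resultant, which has degree $2b>2$.

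Let $X$ be the image of $S(1,\dots,1,m)$ under $V\oplus H^0(\cO(m))$. Then
\[
n=3b+1,\qquad c=m+2,\qquad d=3b+m .
\]
Since $m\ge b-1$, the exact sequence shows that the coordinate ring of $X$ contains all forms on the scroll that have positive degree in $H^0(\cO(m))$. So $X$ and $Y$ give the same module $N$ when the normalization of the coordinate ring is divided by the ring itself. Here
\[
\dim N_1=3b-3,\qquad \dim N_2=3\binom{3b+1}{2}-\binom{3b+4}{2}.
\]
Comparing the Hilbert function of $X$ with that of the scroll, we find
\[
k=(n+1)\dim N_1-\dim N_2=3b\le c-1,\qquad d=c+k-2 .
\]

Consider the point $(f,0,0)$, where $f$ has $b$ distinct roots. In suitable formal coordinates there, the ideal of $Y$ is $\bigcap_{i=1}^b(u_i,v_i)=\prod_{i=1}^b(u_i,v_i)$, which has projective dimension $b$. So $\cO_Y$ has depth $2b+1<3b$ at this point. The normalizations are smooth. Hence the sheaf of $N$ has depth $2b$ there, and $\cO_X$ has depth $2b+1=n-b$. Consequently
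\[
n+1-\depth(X)\ge b,\qquad\text{whereas}\qquad k-(d-c-1)=3 .
\]
\end{example}

\end{document}
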